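\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\comb}{\text{\sffamily\slshape Comb}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}
\title{Combs in random graphs from a single matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kahn, Lubetzky and Wormald showed that for $k=O(\log n)$ dividing $n$, the random graph $\cG(n,K\frac{\log n}n)$ is likely to split into $k$-vertex paths with prescribed starting points, and hence to contain the comb $\comb_{n,k}$. We give a short proof: cut up two Hamilton paths, grow a few more paths greedily, and apply Hall's Theorem once. A separate section extends the argument to all $k$.
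\end{abstract}

\maketitle

\section{Introduction}

Let $\cG(n,p)$ be the binomial random graph on $V=[n]$. Suppose $k\mid n$ and put $m=n/k$. Given a set $M$ of $m$ vertices, called \emph{roots}, a \emph{set of teeth at $M$} consists of $m$ disjoint $k$-vertex paths, each with an end in $M$. Adding a path with vertex set $M$ gives the tree $\comb_{n,k}$.

(Throughout, $\log$ is the natural logarithm, $k$ may depend on $n$, and ``w.h.p.'' refers to an event of probability $1-o(1)$ as $n\to\infty$.)

Combs were proposed as a test of Kahn's conjecture that any given spanning tree of bounded degree appears in $\cG(n,p)$ at some $p=O(\frac{\log n}n)$. This case stayed open for about twenty years, until Kahn, Lubetzky and Wormald \cite{KLW,KLW2} settled it.

\begin{theorem}\label{T1}
There is a constant $C$ such that, whenever $k\mid n$, w.h.p.\ $\comb_{n,k}$ is a subgraph of $\cG(n,C\frac{\log n}n)$.
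\end{theorem}

Their paper \cite{KLW2} deals with long teeth. The result proved in \cite{KLW}, and our main concern, is the following.

\begin{theorem}\label{T2}
For every $D$ there is a $K$ such that, if $k\mid n$, $k<D\log n$ and $M$ is a given set of $n/k$ vertices, then $\cG(n,K\frac{\log n}n)$ w.h.p.\ contains a set of teeth at $M$.
\end{theorem}

Much more is now known. Montgomery found the sharp threshold for combs \cite{MonComb} and then proved Kahn's conjecture \cite{MonTrees}; see \cite{CLZ} for a recent strengthening. Both theorems above also follow from the general threshold theorems of \cite{FKNP,PP}. The shortest existing route that we know combines Tran and Vu's inductive proof \cite{TV} of the Park--Pham theorem, in the high probability form due to Bell \cite{Bell}, with a count of the copies containing a given set of edges. It passes through covers of arbitrary set systems and about $\log n$ rounds of sprinkling.

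In Section~\ref{Short} we prove Theorem~\ref{T2} by a direct three-step construction, with no induction and one short calculation. Apart from Hall's Theorem (and, for $k=2$, the threshold for a perfect matching), we need only P\'osa's classical theorem \cite{Posa}.

\begin{theorem}\label{Posa}
There is a constant $C_0\ge2$ such that $\cG(N,p)$ w.h.p.\ has a Hamilton cycle when $p\ge C_0\frac{\log N}N$.
\end{theorem}

Cutting up a Hamilton path gives paths of the right length; the problem is to attach them to the roots. When $k\asymp\log n$, the bipartite graph between the roots and the ends of the paths has bounded average degree, so both sides have many isolated vertices. We avoid this by hiding the vertices that would make poor ends inside a first batch of paths, and by growing a private path for each root that sees too few ends of that batch. One matching then finishes the job, where \cite{KLW} constructs $k$ mutually compatible layers and $k-1$ matchings.

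Several ingredients are borrowed. From \cite{KLW} we take the repair of low-degree vertices by private neighbors, and the device of revealing degrees but not neighborhoods. Montgomery \cite[Section 4]{MonComb} cuts up a Hamilton cycle and attaches the pieces by matchings in a sketch for $p=\log^2n/n$. He also explains that for smaller $p$ the ends should be chosen to have many neighbors, which he achieves as part of a much longer argument for the sharp threshold. Lemma~\ref{Exp} is the usual first moment calculation for bipartite graphs with random out-neighborhoods, as in Walkup \cite{Walkup}.

Section~\ref{Long} is not needed for Theorem~\ref{T2}. It replaces \cite{KLW2}, by reducing long teeth to the construction of Section~\ref{Short}.

\begin{theorem}\label{T3}
There is an absolute constant $K$ for which the conclusion of Theorem~\ref{T2} holds for every $k\mid n$.
\end{theorem}

Theorem~\ref{T1} follows by exposing the edges in two rounds. The first contains an $m$-vertex path by Theorem~\ref{Posa}, and the second supplies teeth at its vertices, by Theorem~\ref{T2} for $k=O(\log n)$ and by Theorem~\ref{T3} in general.

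\section{Proof of Theorem~\ref{T2}}\label{Short}

Put $R=V\setminus M$ and
\[
p=10C_0\tfrac{\log n}{n}.
\]
With this $p$, a vertex has no neighbor in a given set of at least $n/10$ other vertices with probability at most $n^{-2}$, and Theorem~\ref{Posa} applies to any given set of at least $n/10$ vertices.

The case $k=1$ is trivial. The case $k=2$ is the theorem of Erd\H{o}s and R\'enyi \cite{ER} that a random bipartite graph with parts of size $m$ and edge probability at least $2\frac{\log m}m$ w.h.p.\ has a perfect matching.

For $k\ge3$ we use three independent graphs. Each of $G_1,G_2$ is a random bipartite graph between $M$ and $R$ with edge probability $100/m$, and $G_3=\cG(n,p)$.

\begin{claim}\label{Main}
If $k\ge3$ and $m\to\infty$, then $G_1\cup G_2\cup G_3$ w.h.p.\ contains a set of teeth at $M$.
\end{claim}

\noindent
This gives Theorem~\ref{T2} with $K=10C_0+200D$, since there $1/m<D\frac{\log n}n$.

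A \emph{piece} is a $(k-1)$-vertex path in $G_3[R]$, one end of which is designated its \emph{head}. We will partition $R$ into $m$ pieces and match the roots to the heads.

\subsection{Algorithm}

Let $w=\lceil 3m/4\rceil$. A vertex of $R$ is \emph{free} until it is put in a path or in the set $Y$ below. To \emph{extend} a path is to append a free $G_3$-neighbor of its last vertex. All choices are made by some fixed rule, using only the information mentioned.

\step{Hiding:}
Call $x\in R$ \emph{poor} if its degree in $G_1$ is less than $10$. Choose a set $Y\subseteq R$ of size $(k-2)w$ containing all poor vertices. Cut a Hamilton path of $G_3[Y]$ into $w$ paths of $k-2$ vertices, and extend each of them once. This gives $w$ pieces. Take the appended vertices as their heads, and let $W$ be the set of these heads.

\step{Repair:}
Call a root \emph{bad} if it has fewer than $10$ $G_2$-neighbors in $W$. For each bad root $v$, start from the one-vertex path $v$ and extend $k-1$ times. The appended vertices form a piece. Its head is the vertex following $v$, which we call the \emph{partner} of $v$.

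\step{Filling in:}
Take a Hamilton path in the subgraph of $G_3$ induced by the free vertices, whose number is a multiple of $k-1$, and cut it into pieces.

\medskip
All heads lie outside $Y$, so \emph{no head is poor}.

\subsection{Analysis}

We first check that w.h.p.\ the algorithm does not get stuck. By Chebyshev's Inequality, a binomial variable with mean at least $75$ is less than $10$ with probability at most $75/65^2<1/50$. The vertices of $R$ are therefore poor independently, each with probability less than $1/50$. So w.h.p.\ at most $n/20$ are poor, and these fit in $Y$, as $(k-2)w\ge n/4$. Likewise, since $W$ does not depend on $G_2$, w.h.p.\ at most $m/20$ roots are bad. The number of free vertices then stays at least
\[
(k-1)(m-w-m/20)\ge n/10
\]
until the last step.

Reveal the edges of $G_3$ only as they are needed. The Hamilton paths use pairs inside $Y$ and pairs inside the final free set. An extension uses the pairs joining the currently free vertices to one non-free vertex, a different one each time. Thus no pair is examined twice. So both Hamilton paths exist w.h.p., and each of the at most $n$ extensions fails with probability at most $n^{-2}$.

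\medskip
It remains to match $M$ to the set $S$ of heads. By Hall's Theorem it suffices to show that, in the bipartite graph between $M$ and $S$,
\begin{equation}\label{Hall}
|N(A)|\ge|A|\quad\text{whenever }|A|\le\lceil m/2\rceil,
\end{equation}
both for $A\subseteq M$ and for $A\subseteq S$. (If a larger $A$ has $|N(A)|<|A|$, then any $m-|A|+1$ vertices on the other side that avoid $N(A)$ violate \eqref{Hall}.)

\begin{lemma}\label{Exp}
Let $|L|\le m$ and $3m/4\le|B|\le m$, with $m\to\infty$. Suppose the sets $N(x)\subseteq B$, $x\in L$, are chosen independently and uniformly, with prescribed sizes that are all at least $10$. Then w.h.p.\ \eqref{Hall} holds for $A\subseteq L$, where $N(A)=\bigcup_{x\in A}N(x)$.
\end{lemma}

\begin{proof}
If a set $A$ of size $a$ violates \eqref{Hall}, then $N(A)$ lies in some $a$-subset of $B$. The probability of a violation is therefore at most
\[
\sum_{a=1}^{\lceil m/2\rceil}\binom ma^2\Big(\frac{4a}{3m}\Big)^{10a}
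\le\sum_{a=1}^{\lceil m/2\rceil}\Big[14\Big(\frac{4a}{3m}\Big)^{8}\Big]^a .
\]
For large $m$ the bracket is at most $14(0.7)^8<0.9$, and for each fixed $a$ it tends to $0$. So the sum is $o(1)$.
\end{proof}

Condition on $G_3$, on the $G_1$-degrees of the vertices of $R$, and on the number of $G_2$-neighbors of each root in $W$. These data determine the run of the algorithm. Given them, the $G_1$-neighborhoods of the heads are independent uniform subsets of $M$ of known sizes, and the $G_2$-neighborhoods of the roots in $W$ are independent uniform subsets of $W$ of known sizes.

Since no head is poor, Lemma~\ref{Exp} with $(L,B)=(S,M)$ gives \eqref{Hall} for $A\subseteq S$. Applied with $L$ the set of roots that are not bad and $B=W$, it gives \eqref{Hall} for $A\subseteq L$, using only neighbors in $W$. The bad roots have distinct partners outside $W$, so \eqref{Hall} holds for every $A\subseteq M$. This proves Claim~\ref{Main} and Theorem~\ref{T2}.\qed

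\section{Proof of Theorem~\ref{T3}}\label{Long}

For large $k$ a root has too few neighbors among the heads. We compensate by giving each tooth an initial segment that can be rerouted to end at any of about $k/\log n$ vertices. These segments are a one-ended form of Montgomery's connectors \cite{MonComb}, which in turn come from P\'osa's rotations. They are built with the following connecting lemma; the halving argument in its proof is taken from \cite{MonEmb}.

Keep $p$ as in Section~\ref{Short}, and set $h=\lceil\log_2n\rceil$ and $\ell=h+2$. We assume $n$ is large, so that $\ell\le2\log n$.

\begin{lemma}\label{Link}
Let $P\subseteq V$ have size at least $0.9n$, and let at most $n/(10\ell)$ disjoint pairs of vertices outside $P$ be given. If $G',G''$ are independent copies of $\cG(n,p)$, then w.h.p.\ the pairs are joined in $G'\cup G''$ by disjoint paths of length $\ell$ with interiors in $P$.
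\end{lemma}

\begin{proof}
Since $4^n(1-p)^{n^2/100}=o(1)$, we may fix a $G'$ that has an edge between any two disjoint sets of size at least $n/10$. Given $U\subseteq V$ with $|U|\ge0.3n$, write $B_i(X)$ for the set of vertices within distance $i$ of $X$ in $G'[U]$. Call $z\in U$ \emph{central} in $U$ if $|B_h(\{z\})|\ge n/10$.

If $|B_i(X)|\ge n/10$, then $B_{i+1}(X)$ misses fewer than $n/10$ vertices of $U$, and so has size at least $n/5$. Splitting $X$ as evenly as possible, we find a half $X'$ with $|B_{i+1}(X')|\ge n/10$. Repeating this $h$ times shows that every $X\subseteq U$ of size at least $n/10$ contains a central vertex. Hence at least $n/5$ vertices are central in $U$.

Split $P$ into two pools $U_1,U_2$ of size at least $0.4n$, and treat the pairs in turn. Each pair will remove at most $\ell$ vertices from each pool, so the pools always have size at least $0.3n$. For the pair $\{a,b\}$, do the following.
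\begin{enumerate}
\item[(i)] Find a $G''$-neighbor $z$ of $a$ that is central in $U_1$.
\item[(ii)] Greedily grow a $G''$-path $b=u_0,u_1,\ldots,u_h$, drawing the new vertices from $U_2$ and removing them from it.
\item[(iii)] Find a vertex $y$, at some distance $i\le h$ from $z$ in $G'[U_1]$, with $yu_{h-i}\in E(G'')$.
\end{enumerate}
Going from $a$ to $z$, along a shortest path of $G'[U_1]$ to $y$, and then through $u_{h-i},\ldots,u_0$ gives a path of length $h+2=\ell$. Remove its vertices from $U_1$.

There are at most $n$ searches in all. Each has at least $n/10$ candidate edges of $G''$, none of them examined before, and so fails with probability at most $n^{-2}$.
\end{proof}

By Theorem~\ref{T2} with $D=20$, we may assume $k\ge10\ell$. Put
\[
t=\Big\lfloor\frac k{10\ell}\Big\rfloor\ge\frac{k}{40\log n}.
\]
We use four independent random graphs, each with edge probability $O(\frac{\log n}n)$.

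\step{Initial segments.}
From a Hamilton path on $V\setminus M$ in a copy of $\cG(n,p)$, cut disjoint paths $a_1b_1a_2b_2\cdots a_tb_t$, one for each root $v$, and set $b_{t+1}=v$. These paths and the roots occupy $o(n)$ vertices, and $mt\le n/(10\ell)$. So by Lemma~\ref{Link}, w.h.p.\ we can join $a_j$ to $b_{j+1}$ by a path $Q_j$ of length $\ell$, for all $j\in[t]$ and all roots, disjointly and through new vertices. This attaches to each root $v$ a graph $F_v$ with
\[
s=1+t(\ell+1)\le k/2
\]
vertices. Call $b_1,\ldots,b_t$ its \emph{exits}.

We claim that $F_v$ has a Hamilton path from $v$ to each exit. Let $F^j$ be the union of $a_1b_1\cdots a_jb_j$ and $Q_1,\ldots,Q_{j-1}$. We show by induction on $j\le t$ that $F^j$ has a Hamilton path $P_{j,i}$ from $a_j$ to $b_i$ for each $i\le j$. This is clear for $j=1$. For $i\le j$, obtain $P_{j+1,i}$ by going from $a_{j+1}$ to $b_{j+1}$, along $Q_j$ to $a_j$, and then along $P_{j,i}$. Obtain $P_{j+1,j+1}$ by going from $a_{j+1}$ to $b_j$, backwards along $P_{j,j}$ to $a_j$, and then along $Q_j$. Finally, $Q_t$ followed by $P_{t,i}$ is the required path in $F_v$.

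\step{Completing the teeth.}
Let $R'$ be the set of vertices outside the $F_v$'s, so that $|R'|=mr\ge n/2$ with $r=k-s\to\infty$. Let $G^*$ be a fresh copy of $\cG(n,p^*)$, where $p^*=\max\{40C_0,32000\}\frac{\log n}n$. Define a graph $H$ on $M\cup R'$ by taking $G^*[R']$ and joining $v\in M$ to $x\in R'$ when $x$ is $G^*$-adjacent to an exit of $F_v$. It suffices to find a set of $(r+1)$-vertex teeth at $M$ in $H$, since each $v$ can then be replaced by a suitable Hamilton path of $F_v$.

The edges of $H$ are independent. Those inside $R'$ have probability $p^*\ge4p$, and those between $M$ and $R'$ have probability
\[
q=1-(1-p^*)^t\ge\max\{4p,\;1-e^{-800/m}\}.
\]
By passing to subsequences, we may assume that $m$ either tends to infinity or is constant.

If $m\to\infty$, then $q\ge\max\{4p,400/m\}\ge2p+200/m$. Since $H$ has at least $n/2$ vertices, it can be coupled to contain the graph of Claim~\ref{Main}, with $n,k$ replaced by $m(r+1),r+1$. (We omit the edges inside $M$, which teeth do not use.) So the teeth exist w.h.p.

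If $m$ is constant, write $M=\{v_1,\ldots,v_m\}$ and take a Hamilton cycle $x_1\cdots x_{mr}$ of $H[R']$, which exists w.h.p. For each $j\in[r]$, cut it into $r$-vertex paths starting at $x_j,x_{j+r},\ldots,x_{j+(m-1)r}$. With probability $q^m=\Omega(1)$, the $i$th of these vertices is adjacent to $v_i$ for every $i$. These $r$ events are independent and $r\to\infty$, so w.h.p.\ one of them occurs.\qed

\begin{thebibliography}{99}

\bibitem{Bell} T. Bell, The Park--Pham theorem with optimal convergence rate, \emph{Electron. J. Combin.} \textbf{30}(2) (2023), P2.25.

\bibitem{CLZ} A. Cohen Antonir, L. Lichev and M. Zhukovskii, Universality in random graphs via optimal linking systems: trees and beyond, arXiv:2608.06358.

\bibitem{ER} P. Erd\H{o}s and A. R\'enyi, On random matrices, \emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.} \textbf{8} (1964), 455--461.

\bibitem{FKNP} K. Frankston, J. Kahn, B. Narayanan and J. Park, Thresholds versus fractional expectation-thresholds, \emph{Ann. of Math.} \textbf{194} (2021), 475--495.

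\bibitem{KLW} J. Kahn, E. Lubetzky and N. Wormald, The threshold for combs in random graphs, \emph{Random Structures Algorithms} \textbf{48} (2016), 794--802.

\bibitem{KLW2} J. Kahn, E. Lubetzky and N. Wormald, Cycle factors and renewal theory, \emph{Comm. Pure Appl. Math.} \textbf{70} (2017), 289--339.

\bibitem{MonEmb} R. Montgomery, Embedding bounded degree spanning trees in random graphs, arXiv:1405.6559.

\bibitem{MonComb} R. Montgomery, Sharp threshold for embedding combs and other spanning trees in random graphs, arXiv:1405.6560.

\bibitem{MonTrees} R. Montgomery, Spanning trees in random graphs, \emph{Adv. Math.} \textbf{356} (2019), 106793.

\bibitem{PP} J. Park and H. T. Pham, A proof of the Kahn--Kalai conjecture, \emph{J. Amer. Math. Soc.} \textbf{37} (2024), 235--243.

\bibitem{Posa} L. P\'osa, Hamiltonian circuits in random graphs, \emph{Discrete Math.} \textbf{14} (1976), 359--364.

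\bibitem{TV} P. Tran and V. Vu, A short proof of Kahn--Kalai conjecture, \emph{Electron. J. Combin.} \textbf{31}(3) (2024), P3.2.

\bibitem{Walkup} D. W. Walkup, Matchings in random regular bipartite digraphs, \emph{Discrete Math.} \textbf{31} (1980), 59--64.

\end{thebibliography}
\end{document}
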